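# A rough Fediĭ theorem: continuity for infinitely degenerate elliptic equations in the plane, and its failure in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar divergence form equations with measurable coefficients comparable to $\operatorname{diag}(1,f(x)^2)$, where $f$ is bounded and measurable. We prove that all weak solutions are continuous if and only if $f$ does not vanish almost everywhere on any interval. The result allows bounded right hand sides in divergence form. It comes with a scale invariant Hölder estimate whose constants do not depend on $f$. In dimensions $n\ge3$ we construct bounded discontinuous solutions for $f=e^{-|x|^{-\sigma}}$, for every $\sigma>0$.

## 1. Introduction

Consider
$$-\operatorname{div}\big(\mathcal A(x,y,u)\nabla u\big)=\phi_0-\partial_x\phi_1-f(x)\,\partial_y\phi_2,\qquad \mathcal A\approx\operatorname{diag}(1,f(x)^2).\tag{1.1}$$
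Fediĭ [1] proved that $\partial_x^2+f^2\partial_y^2$ is hypoelliptic whenever $f$ is smooth and positive off the origin, however fast it vanishes there. Much less is known for measurable coefficients. Put
$$f_{k,\sigma}(x)=|x|^{(\ln^{(k)}\frac1{|x|})^\sigma}$$
near $0$. Call $f$ *structured* if it is even and $-\ln f$ satisfies the five monotonicity, convexity and doubling conditions of [3]. The best previous results that I know are the following.

* Korobenko, Rios, Sawyer and Shen [4, Theorem 1.1] prove continuity for (1.1) when $f=f_{k,\sigma}$, with $k=3$ and $\sigma<\frac12$, or with $k\ge4$. They assume that $\phi_0$ lies in an Orlicz space $L^{\Phi_m^*}_{\rm loc}$, and that $(\phi_1,\phi_2)$ is bounded and tends to zero at a Dini rate as $x\to0$.
* For homogeneous equations in dimension $n\ge2$, the same authors [3] prove continuity for structured $f\ge f_{3,\sigma}$, $\sigma<1$. An earlier version of [4] gave this range in the plane for a restricted class of $\phi_0$; see [5, Table 1].
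* Korobenko and Sawyer [5] prove local boundedness for homogeneous planar equations, for every structured $f$. They also prove continuity for these equations when $\mathcal A$ depends on $x$ alone. For such $\mathcal A$ and structured $f\ge e^{-|x|^{-\sigma}}$, $\sigma<1$, they allow certain right hand sides.

We remove the restriction on the order of vanishing, the structure conditions, the restriction on the dependence on $y$, and the Dini condition.

### Results

Let $0\le f\in L^\infty(\mathbb R)$, and define the *mass* of an interval by $m(J)=\int_Jf^2dx$. Write $Du=(u_x,fu_y)$, where $fu_y$ means the distribution $\partial_y(fu)$. Let $W(\Omega)=\{u\in L^2(\Omega):Du\in L^2\}$. Let $B$ be a measurable matrix field, not necessarily symmetric, with
$$B\zeta\cdot\zeta\ge\lambda|\zeta|^2,\qquad |B\zeta|\le\Lambda|\zeta|.\tag{1.2}$$
After freezing $u$ in the coefficients, the matrix in (1.1) equals $\operatorname{diag}(1,f)\,B\,\operatorname{diag}(1,f)$ for such a $B$. For a point $(x_*,y_*)$ put
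$$H(r)=\Big(r\int_{x_*-r}^{x_*+r}f^2\Big)^{1/2},\qquad Q_r=\{|x-x_*|<r,\ |y-y_*|<H(r)\}.$$

**Theorem A.** *Assume that $m(J)>0$ for every nonempty open interval $J$. Let $\Omega\subset\mathbb R^2$ be open, and let $u\in W_{\rm loc}(\Omega)$ satisfy*
$$\Big|\iint BDu\cdot D\psi\Big|\le N\iint|D\psi|\qquad\text{for all }\psi\in C_c^\infty(\Omega).\tag{1.3}$$
*Then $u$ has a continuous representative. Whenever $0<r\le R$ and $\overline{Q_R}\subset\Omega$,*
$$\operatorname*{osc}_{Q_r}u\le C\Big(\frac rR\Big)^\alpha\Big(\operatorname*{osc}_{Q_R}u+NR\Big).\tag{1.4}$$
*The constants $C$ and $\alpha>0$ depend only on $\lambda$ and $\Lambda$.*

**The hypothesis on $f$ is necessary.** If $f=0$ a.e. on $J$, then $u=\operatorname{sgn}y$ has $Du=0$ on $J\times\mathbb R$.

**The data.** Condition (1.3) holds for every right hand side that is admissible in the sense of [4]. It holds for (1.1) whenever $\phi_1,\phi_2\in L^\infty$ and $\operatorname{ess\,sup}_y\int|\phi_0|\,dx<\infty$, because $\sup_x|\psi|\le\int|\psi_x|\,dx$.

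It also holds locally under the hypotheses of [4, Theorem 1.1]. Indeed, the bound $|\iint\phi_0\psi|\le N\iint|D\psi|$ is then contained in [4, Lemma 8.2(1)] near the axis, and follows from $W_0^{1,1}\subset L^2$ away from it. So Theorem A contains that theorem.

**The modulus of continuity.** Solutions are Hölder continuous in $x$, with an exponent independent of $f$. For $f=e^{-|x|^{-\sigma}}$ and any $\sigma>0$, (1.4) gives the Euclidean modulus $(\ln\frac1t)^{-\alpha/\sigma}$.

The theorem is special to the plane.

**Theorem B.** *Let $f$ be even and continuous. Suppose that for small $x>0$ it is positive and nondecreasing, and that for some $C_0,\sigma>0$,*
$$\int_0^xf\le C_0\,xf(x)\big(\ln\tfrac1x\big)^{-\sigma}.\tag{1.5}$$
*Then for every $n\ge3$ there is a measurable symmetric matrix $\mathcal A\approx\operatorname{diag}(1,f(x_1)^2,1,\dots,1)$ near $0\in\mathbb R^n$ such that $\operatorname{div}(\mathcal A\nabla u)=0$ has a bounded weak solution with no representative continuous at $0$.*

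Condition (1.5) holds for $e^{-|x|^{-\sigma}}$ and for $f_{1,\sigma}$, for every $\sigma>0$. In both cases $f'/f$ is decreasing, so $\int_0^xf\le f(x)^2/f'(x)$.

For $f=e^{-|x|^{-\sigma}}$ with $\sigma<1$, the smooth three-dimensional model operator is hypoelliptic [6], and weak solutions of the rough equations are locally bounded [3]. Theorem B shows that continuity nevertheless fails. For $n\ge3$ we do not settle the range between $f_{3,\sigma}$ and $f_{1,\sigma}$.

### Method

We work in vertical strips rather than metric balls. We prove three estimates, all uniform in $f$:

1. The Dirichlet solution with bounded data in a strip is bounded by a multiple of the width (Proposition 4).
2. Each side of a strip has a definite harmonic measure from the middle (Proposition 7).
3. The ends of a suitably tall rectangle have small harmonic measure (Lemma 8).

The first two are proved by shrinking the strip in many steps, with errors that add up to a multiple of the total width removed. The main tool is the weighted energy estimate of Lemma 3.

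## 2. Preliminaries

In Sections 2–5 we prove a priori estimates. We assume that $0<\inf f\le\sup f<\infty$, and that $B$ and a bounded vector field $\phi$ are periodic in $y$. We consider
$$\iint(BDw-\phi)\cdot D\psi=0\qquad\text{for all test functions }\psi.\tag{2.1}$$
Solutions with $\phi=0$ are called *harmonic*.

The equation is now uniformly elliptic. We may therefore use the maximum principle and continuity of solutions, up to the boundary in Dirichlet problems [2, Chapter 8]. **The constants $c,C$ depend only on $\lambda,\Lambda$**, and never on $f$ or the period.

For a bounded interval $I=(a,b)$ we use the following notation.

* $I_t=(a+t,b-t)$, which is empty for $t\ge|I|/2$, and $d(x)=\operatorname{dist}(x,\partial I)$.
* $x_I$ is the *median* of $I$, the point dividing it into two parts of equal mass.
* $w_I$ is the periodic solution of (2.1) in $I\times\mathbb R$ that vanishes on both sides.
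* $U_I$ is the periodic harmonic function in $I\times\mathbb R$ equal to $0$ at $x=a$ and to $1$ at $x=b$.

Note that
$$|I|\,U_I-(x-a)=w_I\quad\text{for the datum }\phi=-Be_1.\tag{2.2}$$

**Scaling.** Scaling by $(\ell,M)$ is the substitution
$$x=\ell\tilde x,\qquad y=\sqrt{\ell M}\,\tilde y,\qquad\tilde f=\sqrt{\ell/M}\,f.$$
It divides horizontal lengths by $\ell$ and masses by $M$, and $\tilde D=\ell D$. Harmonic functions remain harmonic, and $w/\ell$ solves (2.1) with the same $B$ and $\phi$.

The first lemma is Lebesgue's classical argument for monotone functions. The same idea underlies the trace method of [5].

**Lemma 1.** *Let $J_0$ be a closed subinterval of $J$, possibly a point, such that both components of $J\setminus J_0$ have mass at least $\mu>0$. Let $g$ be a harmonic function, or the logarithm of a positive one, on $\mathcal R=J\times(y_0-2h,y_0+2h)$. Then*
$$\operatorname*{osc}_{J_0\times[y_0-h,y_0+h]}g\le C\Big(\frac{|J|}h+\frac h\mu\Big)^{1/2}\|Dg\|_{L^2(\mathcal R)}.$$

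*Proof.* Let $E=\iint_{\mathcal R}|Dg|^2$. Each component of $J\setminus J_0$ contains an $x$ with $\int g_y^2\,dy\le E/\mu$. Each of the intervals $y_0\pm(h,2h)$ contains a $y$ with $\int g_x^2\,dx\le E/h$. We can choose these four lines so that $g$ is absolutely continuous on them.

They enclose a rectangle on whose boundary $g$ has oscillation at most $2(4hE/\mu)^{1/2}+2(|J|E/h)^{1/2}$. Apply the maximum and minimum principles. ∎

The second lemma is Moser's logarithmic estimate, with the Riesz measure retained.

**Lemma 2.** *Let $z>0$ be continuous and locally in $H^1$. Suppose that $\iint BDz\cdot D\psi=\int\psi\,d\nu$ for all test functions, where $\nu\ge0$ is a Radon measure. Then, for Lipschitz $\eta$ with compact support,*
$$\frac\lambda2\iint\eta^2|D\ln z|^2+\int\frac{\eta^2}z\,d\nu\le C\iint|D\eta|^2.$$

*Proof.* Take $\psi=\eta^2/z$ and use Young's inequality. ∎

For $z\ge0$ we apply this to $z+\delta$ and let $\delta\to0$.

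## 3. The Dirichlet problem in a strip

We shall fix $\kappa=\kappa(\lambda,\Lambda)\in(0,\frac12]$ in the next lemma. Put $\beta=2/\kappa\ge4$ and
$$\Theta(I)=\max_{t>0}\,t^\beta m(I_t).$$
This is a variant of the quantity in Muckenhoupt's criterion for Hardy's inequality [7].

Call $I$ *normalized* if $m(I)\le1$ and $\Theta(I)\le1$. Subintervals of a normalized interval are normalized. Scaling by $(\ell,M)$ normalizes $I$ whenever $m(I)\le M$ and $\Theta(I)\le\ell^\beta M$. For normalized $I$, the layer cake formula gives
$$\int_Id(x)f^2\,dx\le2,\qquad\int_Id(x)^2f^2\,dx\le2.\tag{3.1}$$

Let $\bar x$ be the midpoint of $I$, and set
$$\mu(x)=\Big|\int_{\bar x}^xf^2\Big|,\qquad\omega=\mu^\kappa.$$
We have $\mu(x)\le m(I_{d(x)})$. So for normalized $I$, and for either half $I^\pm$ of $I$,
$$\omega\le\min(1,d^{-2}),\qquad\int_{I^\pm}\omega\,dx\le2,\qquad\int_{I^\pm}\frac{f^2}\omega\,dx\le\int_0^1\mu^{-\kappa}d\mu\le2.\tag{3.2}$$

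**Lemma 3.** *There are $\kappa\in(0,\frac12]$ and $\varepsilon_0>0$, depending only on $\lambda,\Lambda$, with the following property. Let $I$ be normalized, $|\phi|\le1$, and $G=1+|Dw_I|$. Let $\rho(y)=\frac\varepsilon2e^{-\varepsilon|y-y_0|}$, where $0<\varepsilon\le\varepsilon_0$ and $y_0\in\mathbb R$. Then, integrating over $I\times\mathbb R$,*
$$\iint\rho G^2\le C|I|,\qquad\iint\rho\,\omega G^2\le C,\qquad\iint\rho fG\le C.\tag{3.3}$$
*The constant $C$ is independent of $\varepsilon$.*

*Proof.* The constants in this proof are also independent of $\kappa$. Write $w=w_I$, $r=|I|/2$ and $\Phi=BDw-\phi$. Then
$$|\Phi|\le CG,\qquad\Phi\cdot Dw\ge cG^2-C.$$
We have $\int\rho=1$ and $|\rho'|=\varepsilon\rho$. Since $\rho$ decays exponentially, we may test (2.1) with $\rho$ times any periodic function that is $H^1$ on a period cell and vanishes on the sides.

*Step 1: the unweighted bound.* We have $w^2\le d(x)\int_Iw_x^2\,dx$, so (3.1) gives $\int_If^2w^2\,dx\le2\int_Iw_x^2\,dx$. Testing with $\rho w$ yields
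$$c\iint\rho G^2-C|I|\le C\varepsilon\iint\rho Gf|w|\le C\varepsilon\iint\rho G^2.$$
For small $\varepsilon_0$ this proves the first estimate.

*Step 2: the test function.* Work on the left half $(a,\bar x)$, where $\omega'=-\kappa\mu^{\kappa-1}f^2$. Define
$$\chi=\frac{\bar x-x}r,\qquad P(x,y)=\int_a^x\omega w_x\,ds=\omega w+\int_a^x|\omega'|\,w\,ds.$$
Then
$$P_x=\omega w_x,\qquad P_y=\omega w_y+Z,\qquad Z=\int_a^x|\omega'|\,w_y\,ds.$$
The function $\chi$ is decreasing, and $\chi|\omega'|$ is bounded under our a priori assumption on $f$. Hence $\chi^2P$ is $H^1$ on a period cell. It vanishes at $x=a$ and $x=\bar x$. Put
$$e(y)=\int_a^{\bar x}\chi^2\omega G^2\,dx,\qquad E=\int\rho\,e\,dy.$$
Testing with $\rho\chi^2P$, extended by zero, and using (3.2), we get
$$cE-C\le C\iint\rho G\Big(\frac{\chi|P|}r+\varepsilon\chi^2f|P|+\chi^2f|Z|\Big).\tag{3.4}$$

*Step 3: the error terms.* By the monotonicity of $\chi$, Cauchy–Schwarz and (3.2),
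$$\chi|P|\le\int_a^{\bar x}\chi\omega G\,dx\le(2e)^{1/2},\qquad\int_a^{\bar x}\chi fG\,dx\le(2e)^{1/2}.$$
By Step 1, the first term on the right of (3.4) is at most
$$C\Big(\frac1r\iint\rho G^2\Big)^{1/2}E^{1/2}\le CE^{1/2}.$$
The second term is at most $C\varepsilon E$.

For the third term, fix $y$. Regard $g=\chi\omega^{1/2}G/f$ as a function of $\mu\in(0,\mu(a))$, and extend it by zero. Since $|d\mu|=f^2dx$, we have $\int g^2d\mu=e(y)$ and
$$\chi|Z|\le\kappa\int_\mu^\infty\nu^{\kappa/2-1}g(\nu)\,d\nu.$$
Substituting $\nu=t\mu$ and using Cauchy–Schwarz,
$$\int_a^{\bar x}\chi^2fG|Z|\,dx\le\kappa\int_1^\infty t^{\kappa/2-1}\int_0^\infty g(\mu)g(t\mu)\,d\mu\,dt\le\kappa\,e(y)\int_1^\infty t^{(\kappa-3)/2}dt\le4\kappa\,e(y).$$

*Step 4: conclusion.* We have shown that
$$cE\le C+CE^{1/2}+C(\varepsilon+\kappa)E.$$
Fixing $\kappa$ and $\varepsilon_0$ small gives $E\le C$. This controls $\iint\rho\omega G^2$ over the region $\chi\ge\frac12$. Where $\chi<\frac12$ we have $\omega\le1/d\le2/r$, and Step 1 applies.

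The right half is symmetric, so the second estimate is proved. The third follows from the second by Cauchy–Schwarz and (3.2). ∎

From now on $\kappa$ and $\beta$ are fixed.

**Proposition 4.** *For every bounded interval $I$,*
$$\|w_I\|_\infty\le C|I|\,\|\phi\|_\infty.\tag{3.5}$$
*Moreover, for every subinterval $J\subset I$,*
$$\sup_y|w_I(x_J,y)|\le C\Big(|J|+\big(\Theta(I)/m(J)\big)^{1/\beta}\Big)\|\phi\|_\infty.\tag{3.6}$$

*Proof.* Assume $|\phi|\le1$ and fix $x^*\in I=(a,b)$. For $n\ge0$ let
$$M_n=2^{-n}m(I),\qquad I^n=\Big\{x\in I:\Big|\int_{x^*}^xf^2\Big|<M_n\Big\},\qquad\ell_n=\Big(\frac{\Theta(I^n)}{2M_n}\Big)^{1/\beta}.$$
Thus $I^0=I$. The function $z=w_{I^n}-w_{I^{n+1}}$ is harmonic in $I^{n+1}\times\mathbb R$. We claim that
$$\sup_y|z(x^*,y)|\le C\ell_n.\tag{3.7}$$

Scale by $(\ell_n,2M_n)$, so that $I^n$ and $I^{n+1}$ are normalized. By the maximum principle, it suffices to find on each side of $x^*$ a vertical line in $\overline{I^{n+1}}\times\mathbb R$ on which $|z|\le C$. We treat the right side.

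If the right endpoint of $I^{n+1}$ is $b$, then $z=0$ there. Otherwise the part of $I^{n+1}$ to the right of $x^*$ has mass $\frac14$. Cut it into three open intervals of equal mass. One of them contains neither the midpoint of $I^n$ nor that of $I^{n+1}$. Cut this one into three intervals of mass $\frac1{36}$, and let $J_1$ be the middle one.

Let $I'$ be $I^n$ or $I^{n+1}$. Extend $J_1$, in the direction away from the midpoint of $I'$, up to $\partial I'$. Call the result $J'$. The weight $\omega$ of $I'$ is at least $36^{-\kappa}\ge\frac16$ on $J'$, so $|J'|\le12$ by (3.2). Lemma 3 with $\varepsilon=\varepsilon_0$ gives, for every $y_0$,
$$\iint_{J'\times(y_0-2,y_0+2)}|Dw_{I'}|^2\le C.$$
Since $w_{I'}$ vanishes at one end of $J'$, it follows that
$$\int_{y_0-1}^{y_0+1}w_{I'}(x_{J_1},y)^2\,dy\le C.$$
So $z$ has bounded $L^2$ norm on $\{x_{J_1}\}\times[y_0-1,y_0+1]$. By Lemma 1 on $J_1$, it also has bounded oscillation there. Hence $|z(x_{J_1},y_0)|\le C$, which proves (3.7).

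We have $|I^n|\to0$, so $\|w_{I^n}\|_\infty\to0$ by the classical uniformly elliptic estimate. Therefore
$$\sup_y|w_I(x^*,y)|\le C\sum_{n\ge0}\ell_n.$$

To bound the sum, let $\delta_j=|I^j|-|I^{j+1}|$. Given $0<t<|I^n|$, choose $k\ge n$ with
$$|I^n|-|I^k|\le t<|I^n|-|I^{k+1}|.$$
Then $(I^n)_t\subset I^k$, and so
$$t\Big(\frac{m((I^n)_t)}{2M_n}\Big)^{1/\beta}\le2^{-(k-n)/\beta}\sum_{j=n}^k\delta_j\le\sum_{j\ge n}2^{-(j-n)/\beta}\delta_j.$$
The last expression therefore bounds $\ell_n$. Summing over $n\ge n_0$ gives
$$\sum_{n\ge n_0}\ell_n\le C|I^{n_0}|.\tag{3.8}$$
With $n_0=0$ this proves (3.5).

For (3.6), take $x^*=x_J$ and let $n_0$ be the least index with $M_{n_0}\le m(J)/2$. Then $I^{n_0}\subset J$, so the sum in (3.8) is at most $C|J|$. The remaining terms satisfy
$$\sum_{n<n_0}\ell_n\le\sum_{n<n_0}\Big(\frac{\Theta(I)}{2M_n}\Big)^{1/\beta}\le C\Big(\frac{\Theta(I)}{m(J)}\Big)^{1/\beta}.\qquad∎$$

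## 4. Harmonic measure in a strip

We attach a *good line* to each bounded interval $I=(a,b)$. Let $\ell\in(0,|I|/2)$ maximize $t^\beta m(I_t)$, and put
$$M=m(I_\ell),\qquad h=\sqrt{\ell M}.$$
Then
$$\Theta(I)=\ell^\beta M,\qquad m(I_t)\le(\ell/t)^\beta M\quad(t>0).\tag{4.1}$$
In particular $m(I_{2\ell})\le M/2$. So one of the intervals
$$I_\ell\cap(a+\ell,a+2\ell),\qquad I_\ell\cap(b-2\ell,b-\ell)$$
has mass at least $M/4$. Call it $J$, and put $x_0=x_J$. Then $|J|\le\ell$ and $\ell\le d(x_0)\le2\ell$. The good line is $\{x=x_0\}$.

**Lemma 5.** *If $u\ge0$ is harmonic in $I\times(y_0-3h,y_0+3h)$, then $\max u\le C\min u$ on $\{x_0\}\times[y_0-h,y_0+h]$.*

*Proof.* Take a product cutoff $\eta$, equal to $1$ on $J\times(y_0-2h,y_0+2h)$ and supported in $I_{\ell/2}\times(y_0-3h,y_0+3h)$. By (4.1) we can arrange that
$$\iint|D\eta|^2\le C\Big(\frac h\ell+\frac Mh\Big)=\frac{2Ch}\ell.$$
Lemmas 2 and 1 bound the oscillation of $\ln u$ on the segment by $C(\ell/h+h/M)^{1/2}(h/\ell)^{1/2}\le C$. ∎

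Next we prove a Hopf-type estimate on the good line. Its linearity in both $s$ and $1-s$ is what allows it to be iterated.

**Lemma 6.** *Let $s=(x_0-a)/|I|$. There are $c_1\in(0,1]$ and $C_1\ge1$, depending only on $\lambda,\Lambda$, such that*
$$U_I(x_0,y)\ge\max\{c_1s,\ 1-C_1(1-s)\}\qquad\text{for all }y.$$

*Proof.* Write $U=U_I$. By (2.2) and (3.6),
$$|U(x_0,y)-s|\le C\ell/|I|\le C(1-s).$$
This gives the second lower bound. We shall prove that
$$U(x_0,y)\ge c\,\ell/|I|.\tag{4.2}$$
This implies the first lower bound. Indeed, if $x_0-a\le2\ell$, then $\ell/|I|\ge s/2$. Otherwise $\ell/|I|\ge(1-s)/2$, and $\max\{c(1-s)/2,\,1-C_1(1-s)\}$ is bounded below by a positive constant.

*Step 1: removing excess mass near $b$.* Let $\theta\in(0,\frac12]$. If $m((b-\theta\ell,b))\le\theta^{-\beta}M$, put $x_1=b$. Otherwise choose $b'<b$ such that $(b-\theta\ell,b')$ has mass $\theta^{-\beta}M$, and let $x_1$ be the median of this interval. By (2.2), (3.6) and (4.1), in both cases
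$$U(x_1,y)\ge1-C\theta\ell/|I|.$$
Fix $\theta=\theta(\lambda,\Lambda)$ so that the right side is at least $\frac12$.

By (4.1), the interval $I'=(x_0,x_1)$ has mass at most $M'=2\theta^{-\beta}M$. Scale by $(\ell,M')$. Then $I'$ is normalized, and its new length $L$ lies between $\frac12$ and the ratio $|I|/\ell$. It suffices to prove that $U(x_0,y)\ge c/L$.

*Step 2: a flux estimate.* Let $V=U_{I'}$, extended by zero to $x\le x_0$. This is a subsolution in $\{x<x_1\}$, as one sees by testing with $\psi\min(V/\delta,1)$ and letting $\delta\to0$. So
$$\int\psi\,d\nu=-\iint BDV\cdot D\psi$$
defines a periodic measure $\nu\ge0$, supported on the line $x=x_0$.

Let $\rho$ be as in Lemma 3. The function $\rho(1-V)$ vanishes at $x=x_1$ and decays exponentially, so it may be used as $\psi$. This gives
$$\int\rho\,d\nu=\iint\rho\,BDV\cdot DV-\iint\rho'f(1-V)(BDV)_2.$$
We have $\int_{I'}V_x^2\,dx\ge1/L$ for a.e. $y$. By (2.2) and Lemma 3,
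$$\iint\rho|DV|^2\le\frac CL,\qquad\iint\rho f|DV|\le\frac CL.$$
Hence $(\lambda-C\varepsilon)/L\le\int\rho\,d\nu\le C/L$. Fix $\varepsilon=\varepsilon(\lambda,\Lambda)$ so that the left side is at least $\lambda/(2L)$.

The upper bound holds for every center $y_0$, so every unit segment has $\nu$-measure at most $C/L$. Thus the region $|y-y_0|>K$ contributes at most $Ce^{-\varepsilon K}/L$ to $\int\rho\,d\nu$. For a suitable $K=K(\lambda,\Lambda)$, the segment $S=\{x_0\}\times[y_0-K,y_0+K]$ therefore satisfies
$$\nu(S)\ge c/L.$$

*Step 3: from flux to size.* By comparison, $z=2U-V\ge0$ on $(a,x_1)\times\mathbb R$. Also $\iint BDz\cdot D\psi=\int\psi\,d\nu$ there.

The interval $|x-x_0|\le\frac14$ lies in $(a,x_1)$, and it has mass at most $1$ by (4.1). So there is a cutoff $\eta$ supported over it, equal to $1$ on $S$, with $\iint|D\eta|^2\le C$. Lemma 2 gives
$$\nu(S)\le C\max_Sz=2C\max_SU.$$
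A bounded number of applications of Lemma 5 now gives $U(x_0,y_0)\ge c/L$. ∎

**Proposition 7.** *There are $c>0$ and $p\ge1$, depending only on $\lambda,\Lambda$, such that for every $I=(a,b)$,*
$$U_I(x,y)\ge c\Big(\frac{x-a}{b-a}\Big)^p.$$

*Proof.* Choose $p\ge2C_1$ with $(1-\frac1{2C_1})^{p-1}\le c_1$. If $1-s\le\frac1{2C_1}$, then
$$1-C_1(1-s)\ge e^{-2C_1(1-s)}\ge s^p.$$
Otherwise $c_1s\ge s^p$. So by Lemma 6,
$$U_I(x_0,y)\ge t:=\max\{c_1s,s^p\}.$$
Note that $t\le s$.

Let $g(\xi)=\frac{c_1}{2p}\xi^p$. On $[0,1]$ we have $g\le\frac12$ and $g'\le c_1/2$. Write $\xi=(x-a)/|I|$. Let $\Delta\in[0,\frac12]$ be the supremum of $(g(\xi)-U_I(x,y))^+$ over all bounded intervals $I$ and all $(x,y)\in\overline I\times\mathbb R$. We must show that $\Delta=0$.

If $x\le x_0$, comparison gives
$$U_I\ge t\,U_{(a,x_0)}\ge t\big(g(\xi/s)-\Delta\big)\ge g(\xi)-s\Delta.$$
If $x\ge x_0$, put $\xi'=(\xi-s)/(1-s)$, so that $0\le\xi-\xi'\le s$. Comparison gives
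$$U_I\ge t+(1-t)U_{(x_0,b)}\ge g(\xi')+\frac t2-(1-t)\Delta\ge g(\xi)-(1-c_1s)\Delta.$$

Finally,
$$\ell^\beta|I|\sup f^2\ge\Theta(I)\ge(|I|/4)^\beta(|I|/2)\inf f^2.$$
So $s\in[s_0,1-s_0]$ for some $s_0>0$ that depends on $f$ but not on $I$. It follows that $\Delta\le(1-c_1s_0)\Delta$, whence $\Delta=0$. The number $s_0$ does not enter the final estimate. ∎

## 5. Decay of oscillation

**Lemma 8.** *Let $I$ be normalized and $\mathcal R=I\times(-K,K)$. Let $v\in H^1(\mathcal R)\cap C(\overline{\mathcal R})$ be harmonic, with $v\le0$ on the vertical sides and $v\le1$ on the horizontal sides. Then $v(x,0)\le CK^{-5/6}$ for all $x\in I$.*

*Proof.* Let $d\mathfrak m=f^2dx\,dy$ and $\psi\in H_0^1(\mathcal R)$. From $\psi^2\le d(x)\int_I\psi_x^2\,dx$ and (3.1), we get
$$\Big(\int_I\psi^4f^2dx\Big)^{1/2}\le\sqrt2\int_I\psi_x^2\,dx,\qquad\|\psi\|_{L^2(\mathfrak m)}\le\sqrt2\,\|D\psi\|_2.$$
Also
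$$\sup_y\int_I\psi^2f^2dx\le2\|\psi\|_{L^2(\mathfrak m)}\|\psi_y\|_{L^2(\mathfrak m)}\le C\|D\psi\|_2^2.$$
Cauchy–Schwarz in $x$, followed by integration in $y$, gives
$$\|\psi\|_{L^3(\mathfrak m)}\le C\|D\psi\|_2.$$

For $k\ge0$ let $\psi_k=(v-|y|/K-k)^+\in H_0^1(\mathcal R)$, and let $\varphi(k)=\mathfrak m\{\psi_k>0\}$. Testing with $\psi_k$ gives $\|D\psi_k\|_2\le CK^{-1}\varphi(k)^{1/2}$. Hence
$$\varphi(k')\le CK^{-3}(k'-k)^{-3}\varphi(k)^{3/2}\qquad(k'>k).$$
Stampacchia's iteration lemma [8, Chapter II, Lemma B.1] shows that $\varphi(k)=0$ for $k\ge CK^{-1}\varphi(0)^{1/6}$. Since $\varphi(0)\le2K$, $f>0$, and $v$ is continuous, the lemma follows. ∎

**Proposition 9.** *Estimate (1.4) holds, with $N=\|\phi\|_\infty$, for solutions of (2.1) in a neighborhood of $\overline{Q_R}$.*

*Proof.* Take the center to be the origin. For a constant $A\ge1$ chosen below, let
$$\widehat Q_r=(-r,r)\times(-AH(r),AH(r)).$$
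We first show that a bounded harmonic function $u$ in $\widehat Q_r$ satisfies
$$\operatorname*{osc}_{\widehat Q_{r/4}}u\le(1-c)\operatorname*{osc}_{\widehat Q_r}u.\tag{5.1}$$

Let $c_2$ be the lower bound in Proposition 7 at $(x-a)/(b-a)=\frac18$. Fix $K$ so that the bound in Lemma 8 is at most $c_2/2$. Put $K_1=2^{\beta/2}K$ and $A=2(K_1+3)$.

Let $\ell,M,h,x_0$ be the quantities of Section 4 for $I=(-r,r)$. Since $\ell<r$, the definitions and (4.1) give
$$h\le H(r),\qquad H(r/4)\le\tfrac12H(r),\qquad H(r/4)^2=\tfrac r4\,m(I_{3r/4})\le Ch^2.$$
Set $Y=AH(r/4)+K_1h$. Then $Y\le Ch$ and $Y+3h\le AH(r)$.

Normalize $u$ to have infimum $0$ and supremum $1$ on $\widehat Q_r$. Replacing $u$ by $1-u$ if necessary, assume that $u(x_0,0)\ge\frac12$. A bounded number of applications of Lemma 5 gives
$$u(x_0,y)\ge c_3>0\qquad\text{for }|y|\le Y.$$

Let $(x,y_0)\in\widehat Q_{r/4}$. By reflection we may assume that $x\le x_0$. Put $I'=(-r+\ell/2,x_0)$. The distance from $x$ to the left endpoint of $I'$ is at least $r/4\ge|I'|/8$. Hence $U_{I'}(x,y_0)\ge c_2$.

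By (4.1), scaling by $(\ell,2^\beta M)$ normalizes $I'$. Lemma 8 therefore applies to $v=U_{I'}-u/c_3$ on $I'\times(y_0-K_1h,y_0+K_1h)$. It gives $u(x,y_0)\ge c_2c_3/2$. This proves (5.1).

For a solution $u$ of (2.1), apply (5.1) to $u-w_{(-r,r)}$ and use (3.5). We obtain
$$\operatorname*{osc}_{\widehat Q_{r/4}}u\le(1-c)\operatorname*{osc}_{\widehat Q_r}u+CNr.$$
We may assume that $c\le\frac12$. Iteration then gives (1.4) for the boxes $\widehat Q$, with $4^{-\alpha}=1-c$. Since $Q_r\subset\widehat Q_r$ and $\widehat Q_{R/A^2}\subset Q_R$, the estimate also holds for the boxes $Q$. ∎

## 6. Proof of Theorem A

By (1.3) and the Hahn–Banach theorem in $L^1(\Omega;\mathbb R^2)$, the function $u$ solves (2.1) for some $\phi$ with $|\phi|\le N$. Fix an open rectangle $\mathcal R=I\times I'\Subset\Omega$.

*Step 1: approximation.* Let $v_j$ be mollifications of $u$ in the variable $y$ alone. This operation commutes with $D$. Hence $v_j\in H^1(\mathcal R)$, and $v_j\to u$ and $Dv_j\to Du$ in $L^2(\mathcal R)$. In particular $(Du)_2=0$ a.e. on $\{f=0\}$.

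On $\{f=0\}$, replace $B$ by $B_{11}\,\mathrm{Id}$ and the second component of $\phi$ by $0$. This preserves the equation and (1.2). The flux $\Phi=BDu-\phi$ now satisfies $\Phi_2=0$ a.e. on $\{f=0\}$.

Choose $\epsilon_j\downarrow0$ with $\epsilon_j\|\partial_yv_j\|_2\to0$. Put $f_j=f+\epsilon_j$ and $D_j=(\partial_x,f_j\partial_y)$. Then $D_jv_j\to Du$ in $L^2(\mathcal R)$.

By Lax–Milgram, there is $u_j=v_j+e_j$, with $e_j\in H_0^1(\mathcal R)$, that solves (2.1) with $D_j$ in place of $D$. Since $\iint\Phi\cdot De_j=0$, we have
$$\iint BD_je_j\cdot D_je_j=\iint B(Du-D_jv_j)\cdot D_je_j-\iint\Phi_2\,\epsilon_j\partial_ye_j.$$
Therefore
$$\lambda\|D_je_j\|_2\le\Lambda\|Du-D_jv_j\|_2+\|\Phi_2\,\epsilon_j/f_j\|_2\to0,$$
by dominated convergence. The Poincaré inequality in $x$ gives $u_j\to u$ in $L^2(\mathcal R)$.

*Step 2: local bounds.* Extend $B$ and $\phi$ periodically from $\mathcal R$. Let $w_j$ be the strip solution $w_I$ for $f_j$. By Proposition 4 and the energy inequality,
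$$|w_j|\le CN|I|,\qquad\|D_jw_j\|_{L^2(\mathcal R)}\le N|\mathcal R|^{1/2}/\lambda.$$
So the harmonic functions $u_j-w_j$ have bounded $L^2$ norms and bounded energies on $\mathcal R$. For every open interval $J$ we have $\int_Jf_j^2\ge m(J)>0$. Lemma 1 now shows that $u_j-w_j$, and hence $u_j$, is locally bounded in $\mathcal R$, uniformly in $j$.

*Step 3: passing to the limit.* The heights $H_j(r)$ for $f_j$ decrease to $H(r)>0$. By Proposition 9, the $u_j$ are therefore equicontinuous at each point of $\mathcal R$. A subsequence converges locally uniformly to a continuous representative of $u$.

If $\overline{Q_R}\subset\Omega$, choose $\mathcal R\supset\overline{Q_R}$. Estimate (1.4) for $u_j$ then passes to the limit. ∎

## 7. Proof of Theorem B

It suffices to treat $n=3$, since dummy variables can be added. The notation of this section is independent of the earlier ones. We use coordinates $(x,y,z)$ and write
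$$D=(\partial_x,f\partial_y,\partial_z),\qquad\operatorname{Div}F=\partial_xF_1+f\partial_yF_2+\partial_zF_3.$$
We construct a subsolution supported in a thin horn with tip at the origin, which stays bounded below along the axis of the horn. Odd reflection then produces the discontinuity.

*Step 1: parameters.* Let
$$s(x)=\int_0^xf,\qquad\delta=\frac sf,\qquad G(x)=\frac1{\ln(1/x)},\qquad q=G'=\frac1{x\ln^2(1/x)}.$$
Note that $q'\ge-q/x$. Fix $\gamma\ge3$ with $\sigma(\gamma-1)>2$, and put $\epsilon=1/(1+8\gamma)$. By (1.5) we can choose $x_*$ so small that, on $(0,x_*]$,
$$\delta\le x/4,\qquad xq\ge8\gamma(\delta/x)^{\gamma-1},\qquad G\le\epsilon^\gamma/4.\tag{7.1}$$
On $\Omega^+=(0,x_*)\times(-s(x_*),s(x_*))\times(-1,1)$ define
$$\tau=\max\{x,s^{-1}(|y|)\},\qquad\xi=\tau-x,\qquad R=\sqrt{\xi^2+z^2},\qquad\theta=\arcsin(z/R).$$
Put $\Sigma=\{|y|<s(x)\}$ and $\Gamma=\{R<\epsilon x\}$, and let
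$$v_0=\tfrac12\epsilon^\gamma+G(x)-(R/x)^\gamma.$$

*Step 2: vector fields.* Let
$$X=\Big(1,\frac y{2s(\tau)},0\Big),\qquad k=-X\cdot D\xi.$$
On $\Sigma$ we have $\xi=k=0$ and $\operatorname{Div}X=1/(2\delta)$. Almost everywhere off $\Sigma$,
$$k=1-\frac{f(x)}{2f(\tau)}\in[\tfrac12,1],\qquad\operatorname{Div}X=0.$$
Define
$$V=R^{\gamma-2}(\xi X-ze_3),\qquad T=R^{\gamma-2}\theta\,(zX+k\xi e_3),\qquad Y=q(x)(x/\tau)^2X,$$
with $T=0$ where $R=0$.

The first two components of these fields are locally Lipschitz in $\Omega^+$, and the third components are locally Lipschitz in $z$. So their distributional divergences can be computed pointwise a.e. We use
$$DR=\frac{\xi D\xi+ze_3}R,\qquad D\theta=\frac{\xi e_3-zD\xi}{R^2}.$$
These give
$$X\cdot DR\le0,\qquad T\cdot DR=0,\qquad V\cdot DR=-R^{\gamma-3}(k\xi^2+z^2)\le-\tfrac12R^{\gamma-1},\tag{7.2}$$
and
$$\operatorname{Div}V\ge-\gamma R^{\gamma-2},\qquad\operatorname{Div}T=R^{\gamma-2}(k+\theta z\operatorname{Div}X).\tag{7.3}$$

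On $\Sigma$ we have $\operatorname{Div}Y=q'+q/(2\delta)\ge q/(4\delta)$. Off $\Sigma$ we have $X\cdot D\tau=1-k\le\frac12$, so
$$\operatorname{Div}Y=q\Big(\frac x\tau\Big)^2\Big(\frac{q'}q+\frac2x-\frac{2(1-k)}\tau\Big)\ge0.$$

Now set
$$F=x^{-\gamma}(V+4\gamma T)+Y.$$
We have $0\le V_1+4\gamma T_1\le R^{\gamma-1}/\epsilon$. On $\Gamma$, therefore, (7.3) gives
$$\operatorname{Div}F\ge\gamma x^{-\gamma}R^{\gamma-2}\big(-2+4k+4\theta z\operatorname{Div}X\big)+\operatorname{Div}Y.$$
Off $\Sigma$ this is nonnegative. On $\Sigma$ it is at least
$$\gamma x^{-\gamma}|z|^{\gamma-2}\Big(-2+\frac{\pi|z|}\delta\Big)+\frac q{4\delta}.$$
This is clearly nonnegative for $|z|\ge\delta$, and it is nonnegative for $|z|\le\delta$ by (7.1). Thus
$$\operatorname{Div}F\ge0\quad\text{in }\Gamma.\tag{7.4}$$

*Step 3: the coefficients.* Let $P=x^{-\gamma}R^{\gamma-1}$. Then
$$\zeta:=Dv_0=(q+\gamma PR/x)\,e_1-\gamma P\,DR.$$
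On $\Gamma$ we have $\tau\le2x$, so $F_1\ge q/4$. By (7.2), $F\cdot DR\le-P/2$. Hence, a.e. on $\Gamma$,
$$F\cdot\zeta\ge\tfrac14q^2+\tfrac\gamma2P^2,\qquad|F|+|\zeta|\le C_\gamma(q+P).$$
So $F$ and $\zeta$ have comparable lengths and make a uniformly acute angle. We use the standard choice
$$B=\frac{F\otimes F}{F\cdot\zeta}+\mathrm{Id}-\frac{\zeta\otimes\zeta}{|\zeta|^2}\quad\text{on }\Gamma,\qquad B=\mathrm{Id}\quad\text{on }\Omega^+\setminus\Gamma.$$
This matrix is symmetric and bounded. It is uniformly positive, because any vector is controlled by its component orthogonal to $\zeta$ together with its component along $F$. Moreover $BDv_0=F$ on $\Gamma$.

By (7.4), $v_0$ is a subsolution in $\Gamma$. By (7.1), $\{v_0\ge0\}\subset\Gamma$. Hence $v=v_0^+$ is a locally Lipschitz subsolution in $\Omega^+$, and $0\le v\le1$.

We have $|Dv|\le C/x$, and the section of $\Gamma$ at $x$ has area at most $Cx^2$. So $v\in W(\Omega^+)$. The same bounds show that $v\,\eta(x/t)\to v$ in $W(\Omega^+)$ as $t\to0$, where $\eta$ is Lipschitz, $\eta=0$ on $[0,1]$, and $\eta=1$ on $[2,\infty)$.

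*Step 4: the solution.* Let $W_0$ be the closure of $C_c^\infty(\Omega^+)$ in $W(\Omega^+)$. By the Poincaré inequality in $x$ and Lax–Milgram, there is $u\in v+W_0$ with $\operatorname{Div}(BDu)=0$ in $\Omega^+$. Testing with $(v-u)^+$ and $(u-1)^+$, which lie in $W_0$, gives $v\le u\le1$.

Extend $u$ to the reflected box as an odd function of $x$. Extend $B$ by
$$B(-x,y,z)=SB(x,y,z)S,\qquad S=\operatorname{diag}(-1,1,1).$$
By Step 3, $u$ is a limit in $W(\Omega^+)$ of functions vanishing near $x=0$. So its extension belongs to $W$ on the whole box.

The extension is a weak solution. The even part of a test function contributes zero by symmetry, and the odd part restricts to an element of $H_0^1(\Omega^+)\subset W_0$.

Finally, $u\ge\epsilon^\gamma/4$ a.e. in a neighborhood of each point $(x,0,0)$ with $0<x<x_*$, and $u\le-\epsilon^\gamma/4$ a.e. near each reflected point. The essential oscillation of $u$ on every neighborhood of the origin is therefore at least $\epsilon^\gamma/2$. Taking $\mathcal A=\operatorname{diag}(1,f,1)\,B\,\operatorname{diag}(1,f,1)$ completes the proof. ∎
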